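\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{intthm}{Theorem}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ipg}[thm]{}
\newtheorem*{setup}{Setup}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\fre}{\mathsf{fre}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
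\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fM}{\mathfrak{M}}

\title[Abelian groups of exponent $p^6$ with a subgroup]{The decision problem for abelian groups of exponent $p^6$ with a subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the first-order theory of abelian groups annihilated by $p^6$, with a predicate for a subgroup, is decidable for every prime $p$. This is the case left open by the undecidability theorems of Baur and Butler. The same holds for two nested subgroups in exponent $p^4$ and for four nested subgroups in exponent $p^3$, and over all finite commutative uniserial rings of these lengths. We treat chains of submodules of arbitrary cardinality as the cofibrant objects of an amalgamated abelian model structure and compare them with quasi-coherent sheaves on a tubular weighted projective line. As a result, the first-order invariants of any chain can be matched by those of finite chains and of two explicit kinds of countable chains.
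\end{abstract}

\maketitle

\section*{Introduction}
\noindent
In this paper $\Lambda$ denotes a finite commutative local ring of length $n$, with principal maximal ideal $\pi\Lambda$ and residue field $k$. The main example is $\ZZ/p^n$. A \emph{chain} is a sequence $M=(M_1\subseteq\cdots\subseteq M_m)$ of $\Lambda$-modules of arbitrary cardinality. We write $\Th(\Lambda,m)$ for the set of first-order sentences that hold in all chains, in the language of $\Lambda$-modules with predicates for $M_1,\dots,M_{m-1}$. Thus $\Th(\ZZ/p^n,2)$ is the theory of abelian groups annihilated by $p^n$ with a distinguished subgroup.

The classification of finite pairs $M_1\subseteq M_2$ goes back to Birkhoff \cite{Bir}. For $n\leqslant5$ there are finitely many indecomposable pairs; see Richman and Walker \cite{RW99}. Ringel and Schmidmeier \cite{RS} classified the finite pairs over $k[x]/(x^6)$, and Schlegel \cite{Sch} recently reduced the case of $\ZZ/p^6$ to their result.

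The corresponding decision problem concerns all pairs, finite or not. Baur \cite{Bau} proved in 1976 that $\Th(\ZZ/p^n,2)$ is undecidable for $n\geqslant9$, and Butler lowered this bound to $7$; see \cite[Chapter 17]{Pr88}. For $n\leqslant5$ the theory is decidable, because the representation type is finite. One question remains: is $\Th(\ZZ/p^6,2)$ decidable? A positive answer is suggested by Prest's conjecture that tame representation type implies decidability. The closest result known to us is due to Gregory \cite{Gre}, who built on work of Harland and Prest \cite{HP} to prove that the theory of modules over a tubular algebra over a recursive algebraically closed field is decidable. It does not apply here for two reasons. The ring $\ZZ/p^6$ is not an algebra over a field, and over a finite residue field a sentence can prescribe the exact index of one definable subgroup in another. Nor does the classification of finite pairs answer the question, since a consistent sentence about modules need not have a finite model.

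Our first result gives a positive answer, and also covers the two other tame cases for chains found by Simson \cite{Sim} with $n\geqslant 3$; see Theorem \ref{main} and Corollary \ref{exponent}.

\begin{intthm}\label{thmA}
If $(m,n)$ is one of $(2,6)$, $(3,4)$ and $(5,3)$, then $\Th(\Lambda,m)$ is decidable. In particular, $\Th(\ZZ/p^6,2)$ is decidable for every prime $p$.
\end{intthm}

Together with the theorem of Baur and Butler, this shows that the theory of abelian groups annihilated by $N$ with a subgroup is decidable if and only if $N$ is not divisible by the seventh power of a prime.

For the Frobenius structure on chains we use a result of Di, Li, Liang and Yu \cite{DLLY}. They amalgamate abelian model structures along a left rooted quiver in such a way that the cofibrant objects form a monomorphism category and triviality is tested at each vertex. No finiteness condition and no base field is involved. Hence chains of any size, over $\Lambda$ and over its associated graded ring, are the cofibrant objects of model categories. In the graded case the homotopy category is the derived category of quasi-coherent sheaves on a weighted projective line. We pass between the two rings by filtering chains, and we compute first-order invariants by a d\'evissage of sheaves.

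To state the outcome, call a pair $F=\varphi/\psi$ of positive primitive formulas \emph{stable} if it vanishes on projective chains. A \emph{standard chain} is the cone of a map $u-vt$, where $u,v$ are maps of finite chains and $t$ acts on $\Lambda[t]$ or on $\Lambda[t^{\pm1}]/\Lambda[t]$; see Definition \ref{standard}. Write $\ell$ for length over $\Lambda$. The following is Theorem \ref{approx}.

\begin{intthm}\label{thmB}
Let $(m,n)$ be as in Theorem \ref{thmA}. Let $F_1,\dots,F_r$ be stable pairs, $b$ a positive integer, and $M$ a chain. Then there is a finite direct sum $N$ of finite chains and standard chains such that
\[
\min(\ell F_i(M),b)=\min(\ell F_i(N),b)\qquad\text{for }1\leqslant i\leqslant r.
\]
\end{intthm}

The invariants of standard chains are computable. So Theorem \ref{thmB} makes the consistent sentences recursively enumerable, and Theorem \ref{thmA} follows.

Several ideas in the proof come from earlier work. The connection between finite graded pairs and weighted projective lines is due to Kussin, Lenzing and Meltzer \cite{KLM}. Filtered modules are the valuated groups of \cite{RW79}, and we improve filtrations by the elementary modifications of Langton \cite{Lan}. The idea that a pair of formulas behaves additively away from finitely many slopes is that of \cite{HP}. Proving decidability by enumerating enough models is the strategy of Ziegler \cite{Zie}. Unlike \cite{Gre}, we need no description of the Ziegler spectrum, and we do not use the classifications in \cite{RS,Sch}.

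\section{The amalgamated model structure on chains}
\noindent
This section describes the homotopy categories in which we work.

\begin{setup}
From now on $(m,n)\in\{(2,6),(3,4),(5,3)\}$, so that $\frac12+\frac1{m+1}+\frac1n=1$. Let $Q$ be the quiver $1\to2\to\cdots\to m$, and let $\Lambda_0=k[x]/(x^n)$ with $\deg x=1$. Subscripts denote vertices and superscripts denote degrees. The shift of a graded object is given by $E(j)^d=E^{d+j}$. Graded maps have degree zero.
\end{setup}

\begin{ipg}\textbf{Chains as cofibrant objects.}\label{frob}
Let $\cA$ be the category of all $\Lambda$-modules or of all graded $\Lambda_0$-modules. Projectives and injectives coincide in $\cA$, so $(\cA,\mathsf{Proj},\cA)$ is a hereditary Hovey triple. By \cite[Section 4]{DLLY} it induces a hereditary Hovey triple on the representations of $Q$ in $\cA$, with the following properties:
\begin{itemize}
\item the cofibrant objects are the chains in $\cA$;
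\item a representation is trivial if and only if all its components are projective;
\item every representation is fibrant.
\end{itemize}
Consequently, chains form a Frobenius exact category whose stable category is the homotopy category; see \cite{Gil}. Its projective-injective objects are the chains with projective components, and these are the projective representations. We write $\sHom$ for stable morphisms.

For $N\in\cA$, let $\fre_i(N)$ be the chain with $0$ at the vertices before $i$ and $N$ at the others. The projective $\Lambda$-chains are the direct sums of copies of the chains $P_i=\fre_i(\Lambda)$. We denote the stable category of graded chains by $\cT$. A graded chain is \emph{bounded} if it is nonzero in only finitely many degrees.
\end{ipg}

\begin{lem}\label{period}
For every graded chain $E$ one has $E[2]\cong E(n)$ in $\cT$.
\end{lem}

\begin{proof}
Every graded $\Lambda_0$-module $N$ fits into a natural exact sequence
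\[
0\to N(-n)\to(\Lambda_0\otimes_kN)(-1)\xrightarrow{x\otimes1-1\otimes x}\Lambda_0\otimes_kN\to N\to0.
\]
Apply this at each vertex of $E$. The two middle terms become chains with projective components, and so are trivial.
\end{proof}

Let $\XX$ be the weighted projective line over $k$ with weights $(2,m+1,n)$ at the points $0,1,\infty$. By our Setup it is tubular.

\begin{prp}\label{equiv}
There is a triangle equivalence $\cT\simeq\mathsf D(\Qcoh\XX)$. Up to isomorphism, it identifies the finite graded chains with $\mathsf D^b(\coh\XX)$, and the bounded graded chains with $\cD=\mathsf D^b(\Qcoh\XX)$.
\end{prp}

\begin{proof}
The module $T_0=\bigoplus_{a=1}^{n-1}\Lambda_0/(x^a)$ is a compact tilting generator of the stable category of graded $\Lambda_0$-modules. Its endomorphism ring is the path algebra $kA_{n-1}$ of a linear quiver; see \cite{Yam}. We have $\sHom(\fre_iT_0,E[j])=\sHom(T_0,E_i[j])$, and triviality is tested at each vertex. Hence $T=\bigoplus_i\fre_iT_0$ is a compact tilting generator of $\cT$ with endomorphism ring $\Gamma=kA_m\otimes kA_{n-1}$. By \cite{Kel}, $\cT\simeq\mathsf D(\Gamma)$, and the compact objects are the finite chains.

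By \cite{HIMO}, the stable category of graded Cohen--Macaulay modules over the homogeneous coordinate ring of $\XX$ has a tilting object with endomorphism ring $\Gamma$. Since $\XX$ is tubular, that category is equivalent to $\mathsf D^b(\coh\XX)$; see again \cite{HIMO}, and \cite{KLM} for pairs. So $\mathsf D^b(\coh\XX)$ has a tilting object with endomorphism ring $\Gamma$, which gives the equivalence.

If $E$ is bounded, then Lemma \ref{period} shows that $\sHom(T,E[j])=0$ for $|j|\gg0$, so $E\in\cD$. Conversely, $\Gamma$ has finite global dimension. Hence an object of $\cD$ is obtained by finitely many cones and shifts from direct sums of indecomposable summands of $T$, and is represented by a bounded chain.
\end{proof}

\section{Phases in the graded homotopy category}
\noindent
Here we single out a subcategory of $\cD$ that serves as a fundamental domain for the grading shift. For the basic facts on $\XX$ we refer to \cite{GL,LM}, and to \cite{Kus} for arbitrary base fields.

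\begin{ipg}\textbf{Phases.}
The category $\Qcoh\XX$ is locally noetherian and hereditary, so every complex is the direct sum of its shifted cohomology sheaves. The Auslander--Reiten translation $\tau$ has finite order $h$ and preserves slopes. Every indecomposable coherent sheaf $X$ is semistable. If its slope is $\mu\in\mathbb Q\cup\{\infty\}$, set
\[
\ph X[j]=j+\tfrac12+\tfrac1{180^\circ}\arctan\mu\ \in\ (j,j+1].
\]
The indecomposable objects of phase $1$ are the indecomposable sheaves of finite length. The set $\Theta$ of phases is dense in $\mathbb R$. For indecomposable compact objects, $\Hom(X,Y)\neq0$ implies $0\leqslant\ph Y-\ph X\leqslant1$.
\end{ipg}

\begin{lem}\label{auto}
The following statements hold:
\begin{enumerate}
\item[(a)] Every triangle autoequivalence of $\mathsf D(\Qcoh\XX)$ induces an order automorphism of $\Theta$ that commutes with $c\mapsto c+1$.
\item[(b)] Every $c\in\Theta$ is sent to $1$ by some such autoequivalence.
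\end{enumerate}
\end{lem}

\begin{proof}
(a). The Riemann--Roch formula reads $\sum_{j=0}^{h-1}\chi(\tau^jX,Y)=\rk X\deg Y-\deg X\rk Y$. Hence $0<\ph Y-\ph X<1$ if and only if this sum is nonzero and $\Hom(\tau^jX,Y)\ne0$ for some $j$. This relation is invariant under autoequivalences, and its transitive closure is $\ph X<\ph Y$.

(b). Consider the twist by a line bundle of degree one and the tubular mutation
\[
E\mapsto\operatorname{cone}\Big(\bigoplus\nolimits_{j=0}^{h-1}\mathbf R\!\Hom(\tau^j\cO,E)\otimes_k\tau^j\cO\to E\Big).
\]
Both are equivalences on compact objects \cite{LM}; this may be checked over the algebraic closure of $k$. Both preserve coproducts, so they are autoequivalences of $\mathsf D(\Qcoh\XX)$. They act on $(\rk,\deg)$ by elementary matrices that generate $\mathrm{SL}_2(\ZZ)$. Together with $[1]$, they therefore act transitively on $\Theta$.
\end{proof}

\begin{nota}
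For $c\in\Theta$ set
\begin{itemize}
\item $\cV_c=\{E\in\cD\mid\Hom(X,E)=0$ for all indecomposable compact $X$ with $\ph X>c\}$;
\item $\cU_c=\{E\in\cD\mid\Hom(E,\cV_c)=0\}$;
\item $\cD(a,c]=\cU_a\cap\cV_c$ for $a<c$.
\end{itemize}
These classes are closed under extensions and direct summands. The classes $\cV_c$ increase with $c$, and the classes $\cU_c$ decrease.
\end{nota}

\begin{lem}\label{split}
Let $c\in\Theta$. Every object of $\cD$ is the direct sum of an object of $\cU_c$ and an object of $\cV_c$, and $\Hom(\cV_c,\cU_c[1])=0$. An indecomposable compact object $X$ lies in $\cV_c$ if $\ph X\leqslant c$, and in $\cU_c$ otherwise.
\end{lem}

\begin{proof}
By Lemma \ref{auto} we may take $c=1$. Then $\cV_1$ consists of the complexes with cohomology in degrees $\geqslant0$, and $\cU_1$ of those with cohomology in degrees $\leqslant-1$. The assertions hold because $\Qcoh\XX$ is hereditary.
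\end{proof}

\begin{ipg}\textbf{The fundamental domain.}
Let $\rho$ be the order automorphism of $\Theta$ induced by the grading shift $(1)$. Lemma \ref{period} gives $\rho^n(c)=c+2$. Since $n\geqslant3$, this forces $c<\rho(c)<c+1$ for all $c$. Put $c_j=\rho^j(0)$ and $\cW=\cD(c_0,c_1]$, so that $\cW(j)=\cD(c_j,c_{j+1}]$. Every object of $\cD$ lies in some $\cD(c_i,c_j]$. By Lemma \ref{split},
\begin{equation}\label{vanish}
\Hom(\cW,\cW(j))=0\ \text{ for }j<0,\qquad\Hom(\cW,\cW(j)[1])=0\ \text{ for }j>0.
\end{equation}
\end{ipg}

\section{Filtered chains}
\noindent
We now relate arbitrary $\Lambda$-chains to the objects of $\cW$.

\begin{dfn}
A \emph{filtration} of a $\Lambda$-module $N$ is a decreasing family $(N^d)_{d\in\ZZ}$ of submodules such that $\pi N^d\subseteq N^{d+1}$, $N^d=N$ for $d\ll0$, and $N^d=0$ for $d\gg0$. Then $\gr N=\bigoplus_d N^d/N^{d+1}$ is a graded $\Lambda_0$-module on which $x$ acts as $\pi$.

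A \emph{filtered chain} is a chain $M$ with a filtration of $M_m$ and the induced filtrations of all $M_i$. Its associated graded chain $\gr M$ is bounded. We call $M$ \emph{adapted} if $\gr M$ lies in $\cW$.

For filtered chains $X,Y$, let $\Hom^j(X,Y)$ consist of the maps that send $X^d$ into $Y^{d+j}$ for all $d$. Such a map has a \emph{leading term} $\gr X\to(\gr Y)(j)$, which vanishes if and only if the map lies in $\Hom^{j+1}(X,Y)$. The elements of $\Hom^0$ are the \emph{filtered maps}.
\end{dfn}

All filtrations are finite. Hence a filtered map of modules with injective leading term is injective and strict, and $\gr$ commutes with its cokernel. The dual statement holds for surjective leading terms. In particular, a representation of $Q$ in filtered modules is a filtered chain as soon as its associated graded representation is a chain.

\begin{lem}\label{liftob}
Every bounded graded chain $E$ is isomorphic to $\gr M$ for a filtered chain $M$. If $E$ is finite or projective, then $M$ can be chosen finite or projective, respectively.
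\end{lem}

\begin{proof}
Write $E_i=\bigoplus_s\Lambda_0e_s$, where $e_s$ has degree $d_s$ and annihilator $(x^{l_s})$. Set $M_i=\bigoplus_s(\Lambda/\pi^{l_s})e_s$ and $M_i^d=\bigoplus_s\pi^{\max(d-d_s,0)}\Lambda e_s$. The map $E_i\to E_{i+1}$ sends $e_s$ to a finite sum of nonzero terms $\gamma x^{d_s-d_{s'}}e_{s'}$ with $\gamma\in k$, each killed by $x^{l_s}$. Replace $x$ by $\pi$ and each $\gamma$ by a preimage in $\Lambda$. This defines a filtered map $M_i\to M_{i+1}$ with the required leading term.
\end{proof}

\begin{lem}\label{rees}
Let $X,Y$ be filtered chains and $j\in\ZZ$. Suppose that $\Ext^1(\gr X,(\gr Y)(i))=0$ for all $i>j$. Then every graded map $\gr X\to(\gr Y)(j)$ is the leading term of an element of $\Hom^j(X,Y)$.
\end{lem}

\begin{proof}
Let $R=\bigoplus_{d\in\ZZ}\pi^{\max(d,0)}\Lambda$ be the Rees ring, and let $z$ be the element $1$ in degree $-1$. Then $R/zR=\Lambda_0$. The graded $RQ$-module $\widetilde X=\bigoplus_dX^d$ satisfies $\widetilde X/z\widetilde X=\gr X$, and $\Hom_{RQ}(\widetilde X,\widetilde Y(i))=\Hom^i(X,Y)$. Since $z$ is regular on $R$ and on $\widetilde X$, we have $\Ext^*_{RQ}(\widetilde X,E)=\Ext^*_{\Lambda_0Q}(\gr X,E)$ for every graded $\Lambda_0Q$-module $E$.

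Put $e_i=\Ext^1_{RQ}(\widetilde X,\widetilde Y(i))$. The short exact sequence $0\to\widetilde Y(i+1)\to\widetilde Y(i)\to(\gr Y)(i)\to0$ yields an exact sequence
\[
\Hom^i(X,Y)\to\Hom(\gr X,(\gr Y)(i))\to e_{i+1}\to e_i\to\Ext^1(\gr X,(\gr Y)(i)).
\]
Choose $d_0$ with $X^{d_0}=X$, and present $\widetilde X$ by a projective module generated in degrees $\geqslant d_0$. On both modules, $z$ is bijective from degree $d$ to degree $d-1$ for $d\leqslant d_0$. So the syzygy is also generated in degrees $\geqslant d_0$. As $Y^d=0$ for $d\gg0$, it follows that $e_i=0$ for $i\gg0$. Descending induction now gives $e_i=0$ for all $i>j$, which proves the claim.
\end{proof}

\begin{lem}\label{liftmap}
Let $X,Y$ be adapted chains. Then the following statements hold:
\begin{enumerate}
\item[(a)] For every $j\in\ZZ$, each graded map $f\colon\gr X\to(\gr Y)(j)$ is the leading term of an element of $\Hom^j(X,Y)$. If $f$ is stably zero, this element can be chosen to factor through a projective chain.
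\item[(b)] If $\gr X\cong\gr Y$ in $\cT$, then $X$ and $Y$ are stably isomorphic $\Lambda$-chains.
\end{enumerate}
\end{lem}

\begin{proof}
(a). Suppose that $f$ is stably zero. It factors through a bounded projective chain, which by Lemma \ref{liftob} is $\gr P$ for a projective filtered chain $P$. All shifts of $\gr P$ are projective and injective among chains, so both factors of $f$ lift by Lemma \ref{rees}. By \eqref{vanish}, this covers all $f$ when $j<0$. For $j\geqslant0$, apply Lemma \ref{rees} and \eqref{vanish} directly.

(b). After adding bounded projective summands, we may assume that $\gr X$ and $\gr Y$ are isomorphic graded chains. An isomorphism lifts by (a), and the lift is bijective on every component.
\end{proof}

Thus each $E\in\cW$ determines a $\Lambda$-chain $\widehat E$ up to stable isomorphism, namely any adapted chain whose associated graded chain is isomorphic to $E$ in $\cT$. If $E$ is compact, then $\widehat E$ can be chosen finite. The next result says that every chain arises in this way.

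\begin{thm}\label{langton}
For every $\Lambda$-chain $M$ there is a projective chain $P$ such that $M\oplus P$ has an adapted filtration. If $M$ is finite, then $P$ can be chosen finite.
\end{thm}

\begin{proof}
Give $M_m$ the $\pi$-adic filtration. Then $\gr M\in\cD(c_i,c_j]$ for some $i<j$. If $j=i+1$, it suffices to renumber the filtration. Otherwise, Lemma \ref{split} decomposes $\gr M$ in $\cT$ into objects $E_-\in\cD(c_i,c_{i+1}]$ and $E_+\in\cD(c_{i+1},c_j]$. After adding a projective filtered chain to $M$, we obtain an exact sequence of bounded graded chains
\[
0\to E_+\to\gr M\to E_-\to0.
\]
If $M$ is finite, all these chains can be chosen finite.

Define a new filtration of each component by letting $M'^{\,d}$ be the preimage of $E_+^d$ in $M^d$. The inclusions $M'^{\,d+1}\subseteq M^{d+1}\subseteq M'^{\,d}$ give an exact sequence
\[
0\to E_-(1)\to\gr M'\to E_+\to0.
\]
Hence $\gr M'$ is a chain. It lies in $\cD(c_{i+1},c_j]$, since both outer terms do. We conclude by induction on $j-i$.
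\end{proof}

\begin{lem}\label{generate}
Let $X$ be an adapted chain, and let $g_\alpha\colon Y_\alpha\to Y$ be filtered maps between adapted chains. Suppose that for every $j$ the images of the groups $\sHom(\gr X,(\gr Y_\alpha)(j))$ generate $\sHom(\gr X,(\gr Y)(j))$. Then the images of the groups $\sHom(X,Y_\alpha)$ generate $\sHom(X,Y)$.
\end{lem}

\begin{proof}
Let $f\in\Hom^j(X,Y)$. Its leading term is a finite sum of maps factoring through the $(\gr g_\alpha)(j)$ and a stably zero map. Lift these by Lemma \ref{liftmap}(a) and subtract the lifts from $f$. The remainder lies in $\Hom^{j+1}(X,Y)$. Since $\Hom^j(X,Y)$ is all of $\Hom(X,Y)$ for $j\ll0$ and is zero for $j\gg0$, the claim follows.
\end{proof}

\section{Pairs of formulas and standard chains}
\noindent
This section contains the model-theoretic input and introduces the chains that the decision procedure will enumerate.

\begin{ipg}\textbf{Invariants.}\label{pp}
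A chain $M$ may be viewed as the module $\bigoplus_iM_i$ over the finite ring $\Lambda Q$, so the model theory of modules applies. A \emph{pp-pair} $F=\varphi/\psi$ consists of positive primitive formulas with $\psi$ implying $\varphi$. It defines a functor $M\mapsto\varphi(M)/\psi(M)$ to $\Lambda$-modules that commutes with direct sums. We use two standard facts; see \cite[Chapter 2]{Pr88} and \cite[Chapter 10]{Pr09}.
\begin{itemize}
\item (Baur--Monk.) Modulo $\Th(\Lambda,m)$, every sentence is equivalent to a Boolean combination of sentences of the form $\ell F(M)\geqslant b$.
\item The functors defined by pp-pairs are the finitely presented functors. In particular, they are closed under kernels, images and cokernels.
\end{itemize}
Thus each pp-pair $F$ has a presentation, valid on all chains,
\begin{equation}\label{pres}
0\to\Hom(C'',-)\to\Hom(C',-)\to\Hom(C,-)\to F\to0,
\end{equation}
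with finite representations $C,C',C''$. We may take these to be chains: replacing each component by its image in the last one does not change the maps to chains.

We call $F$ \emph{stable} if $F(P_i)=0$ for all $i$. Then $F$ is a functor on the stable category. We also need the pp-pairs
\[
G_i(M)=M_i/\{a\in M_i\mid\pi^{n-1}a\in M_{i-1}\},\qquad1\leqslant i\leqslant m,\quad M_0=0.
\]
Note that $\ell G_i(P_j)=\delta_{ij}$.
\end{ipg}

\begin{lem}\label{stable}
The following statements hold:
\begin{enumerate}
\item[(a)] Every chain is the direct sum of a projective chain and a chain on which all $G_i$ vanish.
\item[(b)] Every pp-pair has a finite filtration whose factors are stable pp-pairs or are isomorphic to some $G_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $M_i$ with $\Hom(P_i,M)$. If $\pi^{n-1}a\notin M_{i-1}$, then the map $a\colon P_i\to M$ is injective and its cokernel is a chain, so it splits.

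(a). By Zorn's lemma, there is a maximal family of copies of the $P_i$ in $M$ whose sum is direct and has a chain as its cokernel. This sum splits off. By maximality, all $G_i$ vanish on a complement.

(b). Suppose that $F(P_i)\neq0$, and choose a nonzero morphism $\Hom(P_i,-)\to F$ with image $F'$. Its kernel contains no split monomorphism, so it lies in the kernel of $\Hom(P_i,-)\to G_i$. Hence $F'/F''\cong G_i$ for a pp-pair $F''\subseteq F'$. Now apply induction on $\sum_j\ell F(P_j)$ to $F''$ and $F/F'$.
\end{proof}

\begin{dfn}\label{standard}
Put $W^+=\Lambda[t]$ and $W^-=\Lambda[t^{\pm1}]/\Lambda[t]$; both are free over $\Lambda$. Let $u,v\colon Y\to Y'$ be maps of finite chains. Let $\iota\colon Y\to I$ be an inflation of chains with $I$ finite and projective. The \emph{standard chains} associated with these data are
\[
K^\pm=\coker\Big(Y\otimes_\Lambda W^\pm\xrightarrow{\ (u\otimes1-v\otimes t,\ \iota\otimes1)\ }(Y'\oplus I)\otimes_\Lambda W^\pm\Big).
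\]
They are chains, being extensions of $(\coker\iota)\otimes W^\pm$ by $Y'\otimes W^\pm$. In the stable category, $K^\pm$ is the cone of $u\otimes1-v\otimes t$.
\end{dfn}

\begin{lem}\label{compute}
There is an algorithm that computes $\ell F(K^\pm)\in\mathbb N\cup\{\infty\}$ from a pp-pair $F$ and the data $(u,v,\iota)$.
\end{lem}

\begin{proof}
Kernels and cokernels of maps between finitely presented $\Lambda[t]$-modules can be computed by Gr\"obner bases. For such a module $N$, the Smith normal forms of the $k[t]$-modules $\pi^jN/\pi^{j+1}N$ determine both $\ell N$ and the length of the localization $N_{(\pi,t)}$.

The module $F(K^\pm)$ is obtained from the components of $Y\otimes W^\pm$ and $(Y'\oplus I)\otimes W^\pm$ by an explicit finite sequence of direct sums, kernels and cokernels. For $K^+$, all of this takes place among finitely presented $\Lambda[t]$-modules.

For $K^-$, observe that $W^-$ is the injective hull of $\Lambda[t]/(\pi,t)$, so $D=\Hom_{\Lambda[t]}(-,W^-)$ is exact. For a finite $\Lambda$-module $N$ we have a natural isomorphism $N\otimes W^-\cong D(\Hom_\Lambda(N,\Lambda)[t])$. Performing the dual operations therefore produces a finitely presented module $N_F$ with $F(K^-)\cong D(N_F)$. The length of $D(N_F)$ equals that of $(N_F)_{(\pi,t)}$.
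\end{proof}

\section{Approximation by standard chains}
\noindent
The aim of this section is to prove Theorem \ref{thmB}.

\begin{nota}
Fix stable pp-pairs $F_1,\dots,F_r$ and an integer $b\geqslant1$. Regard $\{0,\dots,b\}^r$ as an ordered monoid under addition truncated at $b$. We write
\begin{itemize}
\item $\lambda(M)=(\min(\ell F_i(M),b))_i$ for a chain $M$, and $\lambda(E)=\lambda(\widehat E)$ for $E\in\cW$;
\item $\fM$ for the submonoid generated by the values of $\lambda$ on finite chains and standard chains;
\item $X$ for a finite adapted chain having as direct summands all the chains that occur in presentations \eqref{pres} of $F_1,\dots,F_r$.
\end{itemize}
Such an $X$ exists by Theorem \ref{langton}. Note that $\lambda$ is additive on finite direct sums.
\end{nota}

\begin{lem}\label{triangle}
Let $E'\to E\to E''\xrightarrow{\delta}E'[1]$ be a triangle with $E',E,E''\in\cW$. If $\sHom((\gr X)(j),\delta)=0$ for all $j\in\ZZ$, then $\lambda(E)=\lambda(E')+\lambda(E'')$.
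\end{lem}

\begin{proof}
Represent the triangle by a short exact sequence of bounded graded chains. By Lemmas \ref{liftob} and \ref{liftmap}, the map $E\to E''$ is the leading term of a filtered map $Y\to Y''$ of adapted chains. This map is surjective, and its kernel $Y'$ satisfies $\gr Y'=E'$.

By Lemma \ref{generate}, the map $\Hom(X,Y)\to\Hom(X,Y'')$ is onto modulo maps that factor through projectives. Such maps lift to $Y$, so it is onto. Hence the three representable functors in \eqref{pres} are exact on $0\to Y'\to Y\to Y''\to0$. By the snake lemma, so is each $F_i$.
\end{proof}

\begin{ipg}\textbf{Reduction to sheaves.}\label{interval}
Choose phases $c_0=a_0<a_1<\cdots<a_l=c_1$ that include the phases of all indecomposable summands of $\gr X$ in $\cT$. By Lemma \ref{split}, every object of $\cW$ is a direct sum of objects of the categories $\cD(a_{i-1},a_i]$. We fix one of these categories and call it $\cE$.

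By Lemma \ref{auto}, we may change the equivalence in Proposition \ref{equiv} so that $\cE=\cD(a,1]$. Here $0<a<1$, because $c_1<c_0+1$. So $\cE$ consists of sheaves. An indecomposable summand of any $(\gr X)(j)$ now has phase $\leqslant a$, phase $1$, or phase $>1$. Phase $1$ occurs only for $j=0$.

Let $Z$ be a finite set of closed points containing the weighted points and the supports of the summands of phase $1$. We call a subsheaf $E'\subseteq E$ \emph{good} if $\Hom(S,E)\to\Hom(S,E/E')$ is onto for every sheaf $S$ of finite length supported in $Z$. This holds, in particular, if $E/E'$ has no torsion at the points of $Z$.
\end{ipg}

\begin{lem}\label{classE}
Let $\coh_{>a}$ be the class of coherent sheaves whose indecomposable summands all have phase $>a$. Then the following statements hold:
\begin{prt}
\item[(a)] $\cE$ consists of the directed unions of sheaves in $\coh_{>a}$. It contains all torsion sheaves and is closed under quotients and extensions.
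\item[(b)] A torsion-free sheaf of finite rank with no nonzero map to a vector bundle lies in $\cE$.
\end{prt}
\end{lem}

\begin{proof}
The class $\coh_{>a}$ is closed under quotients and extensions. For a sheaf $E$, let $E'$ be the union of its subsheaves in $\coh_{>a}$. Then $E'\in\cU_a$.

We claim that $E/E'\in\cV_a$. Suppose that a coherent $N\subseteq E$ has image $\overline N\in\coh_{>a}$ in $E/E'$. Choose $N'\subseteq E'$ in $\coh_{>a}$ containing $N\cap E'$. Then $N+N'$ is an extension of $\overline N$ by $N'$. So $N\subseteq E'$ and $\overline N=0$, which proves the claim. Thus $E\in\cE$ if and only if $E=E'$, and (a) follows.

In the situation of (b), the sheaf $E/E'$ is torsion-free of finite rank, and the degrees of its coherent subsheaves are bounded above. A coherent subsheaf of full rank and maximal degree is then all of $E/E'$. So $E/E'$ is a vector bundle, and it is zero by hypothesis.
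\end{proof}

\begin{lem}\label{rules}
Let $E\in\cE$. Then the following statements hold:
\begin{enumerate}
\item[(a)] If $E'\subseteq E$ is a good subsheaf in $\cE$, then $\lambda(E)=\lambda(E')+\lambda(E/E')$.
\item[(b)] If $E$ is the directed union of good subsheaves $E_\alpha\in\cE$, then $\lambda(E)=\lambda(E_\alpha)$ for some $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
(a). Let $\delta\colon E/E'\to E'[1]$ be the connecting map, and let $S$ be an indecomposable summand of some $(\gr X)(j)$. If $\ph S\leqslant a$, then $\Hom(S,E'[1])=0$ by Lemma \ref{split}. If $\ph S>1$, then $\Hom(S,E/E')=0$. If $\ph S=1$, then $\Hom(S,\delta)=0$ because $E'$ is good. So Lemma \ref{triangle} applies.

(b). For $\alpha\leqslant\beta$, the subsheaf $E_\alpha$ is good in $E_\beta$. By (a), the values $\lambda(E_\alpha)$ increase and are bounded by $\lambda(E)$. Choose $\alpha$ beyond which they are constant. Each coordinate in which $\lambda(E_\alpha)$ equals $b$ agrees with that of $\lambda(E)$.

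Consider any other coordinate $i$. By (a), $F_i$ vanishes on $\widehat{E_\beta/E_\alpha}$ for all $\beta\geqslant\alpha$. Lift the inclusions $E_\beta/E_\alpha\to E/E_\alpha$ to filtered maps. Maps out of a compact object commute with directed unions of sheaves, so Lemma \ref{generate} applies to these lifts. Thus every map $X\to\widehat{E/E_\alpha}$ is a finite sum of maps factoring through chains on which $F_i$ vanishes. Since $F_i$ is a quotient of $\Hom(X,-)$, it vanishes on $\widehat{E/E_\alpha}$. By (a), the $i$th coordinates of $\lambda(E)$ and $\lambda(E_\alpha)$ agree.
\end{proof}

For a divisor $H$ on the projective line underlying $\XX$, let $E\langle H\rangle$ be the twist of $E$ by the pullback of $\cO(H)$. For a torsion-free sheaf $E$ and a finite set $H$ of closed points, put $E\langle\infty H\rangle=\bigcup_jE\langle jH\rangle$. The \emph{Pr\"ufer sheaves} at a point $y$ are the uniserial sheaves $L\langle\infty y\rangle/L$, where $L$ is a line bundle.

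\begin{lem}\label{pencil}
Let $E$ be a Pr\"ufer sheaf, or let $E=L\langle\infty H\rangle$ for a line bundle $L$ and a nonempty finite set $H$. Then $\lambda(E)\in\fM$.
\end{lem}

\begin{proof}
Choose binary forms $u,v$ of the same degree without a common zero, as follows. If $E=L\langle\infty H\rangle$, let the zero set of $v$ be $H$. If $E=L\langle\infty y\rangle/L$, let the zero set of $u$ be $\{y\}$. These forms define maps $u,v\colon L\to L'$ of line bundles. Twisting $L$ by a large multiple of $H$, or of $y$, does not change $E$. So we may assume that $L,L'\in\cE$.

For a $k[t]$-module $W$, consider
\[
\eta_W=u\otimes1-v\otimes t\colon L\otimes_kW\to L'\otimes_kW.
\]
Computing on the open sets $u\ne0$ and $v\neq0$ shows that $\eta_W$ is injective for $W=k[t]$ and for $W=k[t^{\pm1}]$. Substituting $u/v$ for $t$ identifies the cokernels with $L'[1/v]$ and $L'[1/uv]$. By the snake lemma, $\eta_W$ is also injective for $W=k[t^{\pm1}]/k[t]$, with cokernel $L'[1/uv]/L'[1/v]\cong L'[1/u]/L'$. Thus $E$ is the cone of $\eta_W$, with $W=k[t]$ in the first case and $W=k[t^{\pm1}]/k[t]$ in the second.

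Represent $L,L',u,v$ by finite graded chains and maps between them, and choose an inflation $\iota$ of $L$ into a finite projective graded chain. By Lemmas \ref{liftob} and \ref{liftmap}, these data lift to filtered maps $\hat u,\hat v,\hat\iota$ of finite adapted chains, and $\hat\iota$ is an inflation into a projective chain. Filter the tensor products with $W^\pm$ as direct sums. The map in Definition \ref{standard} is then filtered, with injective leading term $(\eta_W,\iota\otimes1)$. Hence the corresponding standard chain $K^\pm$ is filtered, and $\gr K^\pm$ is the cone of $\eta_W$. Therefore $K^\pm$ is a choice of $\widehat E$.
\end{proof}

\begin{prp}\label{devissage}
One has $\lambda(E)\in\fM$ for every $E\in\cE$.
\end{prp}

\begin{proof}
If $E$ is coherent, then $\widehat E$ can be chosen finite and there is nothing to prove. The torsion subsheaf of any $E$ is good. By Lemma \ref{rules}(a), it is enough to treat torsion sheaves and torsion-free sheaves.

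(1) Suppose that $E$ is torsion. Call $B\subseteq E$ pure if every map from a sheaf of finite length to $E/B$ lifts to $E$. Pure subsheaves are good, and directed unions of them are pure. By Zorn's lemma, there is a maximal family of indecomposable subsheaves of finite length whose sum $B$ is direct and pure. A nonzero summand of $E/B$ of finite length would lift to $E$ and enlarge the family, so there is none.

A torsion sheaf without such summands is a direct sum of Pr\"ufer sheaves, exactly as for abelian $p$-groups; see \cite{AHK,RR}. Now exhaust both $B$ and $E/B$ by finite partial sums. Lemmas \ref{rules} and \ref{pencil} give $\lambda(E)\in\fM$.

(2) Suppose from now on that $E$ is torsion-free. For a subsheaf $N\subseteq E$ in $\coh_{>a}$, let $N^{\rm sat}$ be the preimage of the torsion subsheaf of $E/N$. It is a good subsheaf of finite rank, and it lies in $\cE$ by Lemma \ref{classE}(a). These subsheaves exhaust $E$. By Lemma \ref{rules}(b), we may assume that $E$ has finite rank.

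(3) Choose $E'\subseteq E$ of least rank such that $E/E'$ is a vector bundle, possibly zero. Then $E'$ is good and has no nonzero map to a vector bundle, so $E'\in\cE$ by Lemma \ref{classE}(b). By Lemma \ref{rules}(a), we may replace $E$ by $E'$.

(4) Choose a closed point $y\notin Z$. None of the sheaves $E\langle jy\rangle$, $j\in\ZZ$, has a nonzero map to a vector bundle, so all of them lie in $\cE$. Each is good in the next, and the successive quotients are isomorphic to one another. Let $\kappa$ be the value of $\lambda$ on these quotients. Then
\[
\lambda(E\langle jy\rangle)=\lambda(E\langle(j-1)y\rangle)+\kappa\quad\text{for all }j.
\]
In particular, $\lambda(E)=\lambda(E\langle-by\rangle)+b\kappa$. Addition is truncated at $b$, so $\lambda(E)+\kappa=\lambda(E)$. Hence $\lambda(E\langle jy\rangle)=\lambda(E)$ for all $j\geqslant0$. By Lemma \ref{rules}(b), we may replace $E$ by $E\langle\infty y\rangle$. Thus we may assume that $E=E\langle-y\rangle$.

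(5) This last property passes to saturated subsheaves and to torsion-free quotients, and it excludes nonzero maps to vector bundles. So $E$ has a finite filtration by good subsheaves in $\cE$ whose factors have rank one and the same property. We may therefore assume that $E$ has rank one.

Choose a line bundle $L\subseteq E$. At each closed point, the component of $E/L$ either has finite length or is a Pr\"ufer sheaf, and at $y$ it is a Pr\"ufer sheaf. Consider the subsheaves $E_\alpha\supseteq L$ such that $E_\alpha/L$ contains the components at $Z\cup\{y\}$ and has finite length away from these points. They are good and exhaust $E$. Each has the form $L_\alpha\langle\infty H\rangle$ with $L_\alpha$ a line bundle and $y\in H\subseteq Z\cup\{y\}$, so it lies in $\cE$. Lemmas \ref{rules}(b) and \ref{pencil} complete the proof.
\end{proof}

This yields the main result of the section.

\begin{thm}\label{approx}
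For every $\Lambda$-chain $M$, there is a finite direct sum $N$ of finite chains and standard chains with $\lambda(M)=\lambda(N)$.
\end{thm}

\begin{proof}
By Theorem \ref{langton}, $M$ is stably isomorphic to $\widehat E$ for some $E\in\cW$. Decompose $E$ as in \ref{interval} and apply Proposition \ref{devissage} to each summand. This gives $\lambda(M)\in\fM$.
\end{proof}

\section{Decidability of $\Th(\Lambda,m)$}
\noindent
It remains to turn Theorem \ref{approx} into an algorithm. No step of the previous section needs to be effective for this purpose.

\begin{dfn}
A \emph{certificate} consists of
\begin{itemize}
\item stable pp-pairs $F_1,\dots,F_r$ and an integer $b\geqslant1$;
\item integers $e_1,\dots,e_m$ in $\{0,\dots,b\}$;
\item data specifying a finite direct sum $N$ of finite chains and standard chains.
\end{itemize}
Its \emph{associated sentence} asserts of a chain $M$ that
\[
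\min(\ell F_i(M),b)=\min(\ell F_i(N),b)\quad\text{and}\quad\min(\ell G_j(M),b)=e_j\qquad\text{for all }i,j.
\]
\end{dfn}

\begin{lem}\label{cert}
A sentence $\xi$ holds in some chain if and only if there is a certificate whose associated sentence $\theta$ satisfies $(\theta\to\xi)\in\Th(\Lambda,m)$.
\end{lem}

\begin{proof}
Every associated sentence has a model. Indeed, by Lemma \ref{stable}(a) we can write $N=N'\oplus P$, with $P$ projective and $G_j(N')=0$ for all $j$. Then $N'\oplus\bigoplus_jP_j^{e_j}$ is a model. This proves sufficiency.

Conversely, suppose that $\xi$ holds in $M$. By the Baur--Monk theorem and Lemma \ref{stable}(b), there are stable pp-pairs $F_1,\dots,F_r$ and an integer $b$ such that the truth of $\xi$ in any chain is determined by the lengths of the $F_i$ and the $G_j$, truncated at $b$. Put $e_j=\min(\ell G_j(M),b)$, and choose $N$ by Theorem \ref{approx}. The associated sentence of this certificate holds in $M$, and so it implies $\xi$.
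\end{proof}

\begin{thm}\label{main}
The theory $\Th(\Lambda,m)$ is decidable, by an algorithm that takes $\Lambda$ as part of its input.
\end{thm}

\begin{proof}
The class of chains is finitely axiomatized, so $\Th(\Lambda,m)$ is recursively enumerable. Whether a pp-pair is stable can be tested on the finite chains $P_i$, so certificates can be enumerated. Their associated sentences are computable by Lemma \ref{compute}.

Given a sentence $\xi$, run two searches in parallel. The first looks for a proof of $\xi$. The second looks for a certificate, with associated sentence $\theta$, together with a proof of $\theta\to\neg\xi$. By the completeness theorem and Lemma \ref{cert}, exactly one of the two searches succeeds.
\end{proof}

\begin{cor}\label{exponent}
Let $N$ be a positive integer. The theory of abelian groups annihilated by $N$ with a distinguished subgroup is decidable if and only if $p^7\nmid N$ for every prime $p$.
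\end{cor}

\begin{proof}
For $e\leqslant6$, the theory $\Th(\ZZ/p^e,2)$ is obtained from $\Th(\ZZ/p^6,2)$ by adding one axiom, so it is decidable by Theorem \ref{main}. A pair annihilated by $N$ is the direct product of its primary components. Hence sufficiency follows from the Feferman--Vaught theorem \cite{FV}.

If $p^7\mid N$, then adding one axiom gives $\Th(\ZZ/p^7,2)$. This theory is undecidable by the theorem of Baur and Butler; see \cite{Bau} and \cite[Chapter 17]{Pr88}.
\end{proof}

\begin{rmk}
Theorem \ref{main} concerns the sentences true in all chains over one given ring. We make no claim about the set of sentences true in all finite chains, or about the common theory of the pairs over the rings $\ZZ/p^6$ as $p$ varies.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AHK} L. Angeleri H\"ugel and D. Kussin, \emph{Large tilting sheaves over weighted noncommutative regular projective curves}, Doc. Math. \textbf{22} (2017).

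\bibitem{Bau} W. Baur, \emph{Undecidability of the theory of abelian groups with a subgroup}, Proc. Amer. Math. Soc. \textbf{55} (1976).

\bibitem{Bir} G. Birkhoff, \emph{Subgroups of abelian groups}, Proc. London Math. Soc. (2) \textbf{38} (1935).

\bibitem{DLLY} Z.X. Di, L.P. Li, L. Liang and N.N. Yu, \emph{Representations over diagrams of abelian categories II: Abelian model structures}, arXiv preprint, 2023.

\bibitem{FV} S. Feferman and R.L. Vaught, \emph{The first order properties of products of algebraic systems}, Fund. Math. \textbf{47} (1959).

\bibitem{GL} W. Geigle and H. Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite-dimensional algebras}, Lecture Notes in Math. 1273, Springer, 1987.

\bibitem{Gil} J. Gillespie, \emph{Hereditary abelian model categories}, Bull. Lond. Math. Soc. \textbf{48} (2016).

\bibitem{Gre} L. Gregory, \emph{Decidability of theories of modules over tubular algebras}, Proc. Lond. Math. Soc. (3) \textbf{123} (2021).

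\bibitem{HP} R. Harland and M. Prest, \emph{Modules with irrational slope over tubular algebras}, Proc. Lond. Math. Soc. (3) \textbf{110} (2015).

\bibitem{HIMO} M. Herschend, O. Iyama, H. Minamoto and S. Oppermann, \emph{Representation theory of Geigle--Lenzing complete intersections}, Mem. Amer. Math. Soc. \textbf{285} (2023).

\bibitem{Kel} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994).

\bibitem{Kus} D. Kussin, \emph{Noncommutative curves of genus zero: related to finite dimensional algebras}, Mem. Amer. Math. Soc. \textbf{201} (2009).

\bibitem{KLM} D. Kussin, H. Lenzing and H. Meltzer, \emph{Invariant subspaces of nilpotent linear operators and weighted projective lines}, J. Reine Angew. Math. \textbf{685} (2013).

\bibitem{Lan} S.G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. (2) \textbf{101} (1975).

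\bibitem{LM} H. Lenzing and H. Meltzer, \emph{Sheaves on a weighted projective line of genus one, and representations of a tubular algebra}, CMS Conf. Proc. 14, Amer. Math. Soc., 1993.

\bibitem{Pr88} M. Prest, \emph{Model theory and modules}, London Math. Soc. Lecture Note Ser. 130, Cambridge Univ. Press, 1988.

\bibitem{Pr09} M. Prest, \emph{Purity, spectra and localisation}, Encyclopedia Math. Appl. 121, Cambridge Univ. Press, 2009.

\bibitem{RR} I. Reiten and C.M. Ringel, \emph{Infinite dimensional representations of canonical algebras}, Canad. J. Math. \textbf{58} (2006).

\bibitem{RW79} F. Richman and E.A. Walker, \emph{Valuated groups}, J. Algebra \textbf{56} (1979).

\bibitem{RW99} F. Richman and E.A. Walker, \emph{Subgroups of $p^5$-bounded groups}, in: Abelian groups and modules, Trends Math., Birkh\"auser, 1999.

\bibitem{RS} C.M. Ringel and M. Schmidmeier, \emph{Invariant subspaces of nilpotent linear operators. I}, J. Reine Angew. Math. \textbf{614} (2008).

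\bibitem{Sch} K. Schlegel, \emph{A solution to the Birkhoff problem}, arXiv:2611.20099.

\bibitem{Sim} D. Simson, \emph{Chain categories of modules and subprojective representations of posets over uniserial algebras}, Rocky Mountain J. Math. \textbf{32} (2002).

\bibitem{Yam} K. Yamaura, \emph{Realizing stable categories as derived categories}, Adv. Math. \textbf{248} (2013).

\bibitem{Zie} M. Ziegler, \emph{Model theory of modules}, Ann. Pure Appl. Logic \textbf{26} (1984).

\end{thebibliography}

\end{document}
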